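\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\allowdisplaybreaks

\title[Ehrhart monotonicity for polypositroids]{Ehrhart monotonicity for polypositroids and their independence polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a cancellation-free combinatorial formula for the Ehrhart coefficients of every integral polypositroid, and in particular of every weighted multi-hypersimplex. We prove that each coefficient is monotone under inclusion of polypositroids. This strengthens the recent positivity theorem of Li and Shao and establishes Ferroni's conjectured upper bound for all positroids. We also prove Ehrhart positivity and monotonicity for the independence polytopes of polypositroids, which need not be equivalent to polypositroids.
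\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be a polytope with vertices in $\Z^n$. By a theorem of Ehrhart \cite{Ehr}, the function
\[
\ehr(P,t)=\#(tP\cap\Z^n)
\]
agrees on the positive integers with a polynomial of degree $\dim P$. Its constant term and its two highest coefficients are positive, while the others can have either sign. One calls $P$ \emph{Ehrhart positive} when all $\dim P+1$ coefficients are positive. For a family of polytopes with this property, one may go on to ask what the coefficients count, and how they compare from one polytope to another. We write $F\preceq G$ if the polynomial $G-F$ has nonnegative coefficients, and we write $x(A)=\sum_{i\in A}x_i$.

Our starting point is the work of McGinnis \cite{McG} on the \emph{weighted multi-hypersimplices} of Lam and Postnikov \cite{LP1},
\[
\Delta_{k,\mathbf a,\mathbf c}=\left\{x\in\R^n_{\ge0} : x([n])=k,\ x(J_s)\le c_s\text{ for }1\le s\le r\right\}.
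\]
Here $J_1,\dots,J_r$ are consecutive intervals of sizes $a_1,\dots,a_r$ that partition $[n]$, and $c_1,\dots,c_r$ and $k\le c_1+\dots+c_r$ are positive integers. Positivity was already known for hypersimplices \cite{FerHyp} and, more generally, for $\mathbf a=(1,\dots,1)$ \cite{FM}. For $\mathbf a=(1,\dots,1,2)$ and $c_r=1$, McGinnis expressed each normalized coefficient as a difference of two cardinalities \cite[Theorem 4.2]{McG}. He deduced positivity when $\mathbf c=(1,\dots,1)$, which is the case of the panhandle matroid $\mathrm{Pan}_{k,n-2,n}$ \cite[Theorem 4.3]{McG}.

These polytopes belong to a much larger class. A \emph{generalized permutohedron} is a polytope whose edges are parallel to vectors $\e_i-\e_j$. Equivalently, it is the base polytope
\[
\{x\in\R^n: x([n])=f([n]),\ x(A)\le f(A)\text{ for all }A\subseteq[n]\}
\]
of a submodular function $f$ with $f(\emptyset)=0$, and then $f(A)$ is the maximum of $x(A)$ on the polytope \cite[Theorem 4.1]{LP2}. A \emph{polypositroid} \cite{LP2} is a generalized permutohedron that can be defined, inside its hyperplane $x([n])=k$, by upper bounds on $x(J)$ for cyclic intervals $J\subset[n]$. \emph{All polypositroids in this paper have integer vertices.} The matroids whose base polytopes are polypositroids are the positroids. The polytope $\Delta_{k,\mathbf a,\mathbf c}$ is the polypositroid with $f(A)=\min\{k,\sum_{s:\,J_s\cap A\ne\emptyset}c_s\}$.

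Matroid base polytopes need not be Ehrhart positive \cite{FerNot}, but Ferroni, Jochemko and Schr\"oter \cite{FJS} conjectured that those of positroids are. Since \cite{McG} appeared, this has been proved for panhandle matroids \cite{DMV}, lattice path matroids \cite{FMP2}, series-parallel extensions of multi-path matroids \cite{LS1} and paving positroids \cite{LZ}. The strongest result is due to Li and Shao \cite[Theorem 1.1]{LS2}: every polypositroid has nonnegative Ehrhart coefficients. Combinatorial descriptions of the coefficients have been given for some subclasses; see \cite{Kah} for fence posets and lattice path matroids, and \cite{LS1} for series-parallel matroids.

We go beyond the theorem of Li and Shao in three ways. First, Theorem \ref{thm:comb} describes $m!\,(n-1)!\,[t^m]\ehr(P,t)$, for every polypositroid $P\subset\R^n$, as the number of certain pairs consisting of a lattice point and a permutation. It involves no subtraction and covers all $\Delta_{k,\mathbf a,\mathbf c}$.

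Second, Theorem \ref{thm:mono} shows that polypositroids $P,Q\subset\R^n$ satisfy
\begin{equation}\label{eq:intro}
P\subseteq Q\quad\Longrightarrow\quad \ehr(P,t)\preceq\ehr(Q,t).
\end{equation}
The theorem of Li and Shao is the case in which $P$ is a point. The case in which $Q$ is the hypersimplex $\Delta_{k,n}$ proves the following conjecture of Ferroni for all positroids. It was known for paving matroids \cite{DMV}.

\begin{conj}[Upper bound in Conjecture 1.5 of \cite{FerMin}]\label{conj:upper}
The base polytope $P$ of a connected matroid of rank $k$ on $[n]$ satisfies $\ehr(P,t)\preceq\ehr(\Delta_{k,n},t)$.
\end{conj}

Third, we prove positivity outside the class of polypositroids. The \emph{independence polytope} of a polypositroid $P\subset\R^n_{\ge0}$ is
\[
\I(P)=\{x\in\R^n: 0\le x\le b\text{ for some }b\in P\}.
\]
It has integer vertices \cite{Edm}, and for a positroid it is the convex hull of the indicator vectors of the independent sets. We show that $\I(P)$ is always Ehrhart positive (Theorem \ref{thm:pos}) and that its coefficients are monotone in $P$ (Theorem \ref{thm:mono}). For uniform matroids, positivity was proved in \cite{FerInd}; see also \cite{FM}. Already for a positroid on six elements, $\I(P)$ can fail to be lattice equivalent to any polypositroid (Remark \ref{rem:whirl}).

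All three results come from Theorem \ref{thm:formula}, which writes each Ehrhart coefficient as a combination of volumes of faces with explicit positive weights. We verify that identity for certain products of simplices in Section \ref{sec:simplices} and extend it by linearity in Section \ref{sec:formula}.

Our proofs use no result of \cite{LS2}, but they are indebted to two of its ideas. One is to replace summation over lattice points by operators that mix integration with evaluation at endpoints. The other is to reduce to nested interval constraints by inclusion-exclusion. The face volumes that we use are instances of the frame functionals of \cite{McM}. The low and high indices defined below are a form of polymatroid activity \cite{Kal}, whose valuative behavior for matroids was shown in \cite{AFR}. Weights of the form $a!\,b!/(a+b+1)!$ also occur as linear coefficients of order polynomials of fences \cite{FMP1}.

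\section{The Ehrhart coefficients for products of simplices}\label{sec:simplices}

\noindent\textbf{Notation for alcoved polytopes.} Fix $d\ge1$ and put $V=\{0,1,\dots,d\}$. Every vector $y\in\R^d$ is given the extra coordinate $y_0=0$. For a real array $D=(D_{ij})$ indexed by ordered pairs of distinct elements of $V$, let
\[
\A(D)=\{y\in\R^d: y_j-y_i\le D_{ij}\text{ for all }i\ne j\}.
\]
An \emph{alcoved polytope} is a nonempty set $\A(D)$ with $D$ integral. Its vertices are integral by total unimodularity, and it is closed under coordinatewise minimum.

Let $P\subset\R^d$ be any polytope and let $y\in P$. An index $i\in[d]$ is \emph{low} at $y$ if $y_i$ is the least value of $z_i$ among the points $z\in P$ with $z_j=y_j$ for all $j<i$. It is \emph{high} if $y_i$ is the greatest such value. An index can be both. For $S\subseteq[d]$, let $P_S$ be the set of points of $P$ at which every $i\in S$ is low, and put
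\[
E_S(P,t)=\#(tP_S\cap\Z^d)\qquad(t=1,2,\dots).
\]
Thus $E_\emptyset(P,t)=\ehr(P,t)$. Nonempty sets $S$ will be needed only for independence polytopes.

Our formulas are sums over the following objects.

\begin{defi}\label{def:signed}
Let $\pi$ be a set partition of $V$, and let $\rho(i)$ be the least element of the block containing $i$. We call $i$ a \emph{leader} if $\rho(i)=i$, and a \emph{follower} otherwise. A \emph{signed partition} $\tau=(\pi,\varepsilon)$ consists of $\pi$ and a sign $\varepsilon_i\in\{-,+\}$ for each follower $i$.
\begin{itemize}
\item The \emph{rank} $m(\tau)$ is the number of nonzero leaders.
\item $\tau$ is \emph{$S$-admissible} if every element of $S$, and every nonzero element of the block of $0$, is a follower with sign $-$.
\item The \emph{weight} of an $S$-admissible $\tau$ is
\[
w_S(\tau)=\prod_{B\in\pi,\ 0\notin B}\frac{a_B!\,b_B!}{(a_B+b_B+1)!}
=\prod_{B\in\pi,\ 0\notin B}\int_0^1u^{a_B}(1-u)^{b_B}\,du,
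\]
where $a_B$ and $b_B$ count the followers in $B\setminus S$ with sign $-$ and $+$, respectively.
\end{itemize}
\end{defi}

A signed partition selects a face $P^\tau$ of any nonempty polytope $P\subset\R^d$. Starting from $P$, run through the followers $i$ in increasing order, and each time pass to the face on which $\varepsilon_i(y_i-y_{\rho(i)})$ is largest. The differences $y_i-y_{\rho(i)}$ are constant on $P^\tau$, so the projection of $P^\tau$ to the coordinates of the nonzero leaders is injective. Let $\vol_\tau(P)$ be the Lebesgue measure of this projection in $\R^{m(\tau)}$, understood to be $1$ if $m(\tau)=0$. Define
\begin{equation}\label{eq:Phi}
\Phi_S(P,t)=\sum_{\tau\ S\text{-admissible}}w_S(\tau)\vol_\tau(P)\,t^{m(\tau)}.
\end{equation}

For example, let $P$ be the triangle $0\le y_1\le y_2\le1$ and let $S=\emptyset$. The admissible signed partitions of rank one are $0\,1^-|\,2$, \ $0\,2^-|\,1$, \ $0\,|\,1\,2^-$ and $0\,|\,1\,2^+$. Their weights are $1,1,\frac12,\frac12$ and their volumes are $1,0,1,0$. Hence $\Phi_\emptyset(P,t)=1+\frac32t+\frac12t^2=\ehr(P,t)$.

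The \emph{type} of a point $y\in\R^d$ is the partition of $V$ in which $i$ and $j$ share a block exactly when $y_i-y_j\in\Z$. Suppose that $P$ is alcoved and $y\in P$ has type $\pi$. A defining inequality that is tight at $y$ involves two indices of the same block, so the following holds.
\begin{itemize}
\item[$(*)$] Let $z\in P$ and $v\in\R^d$. If on each block of $\pi$ either $v$ or $v-(z-y)$ is constant, then $y+\delta v\in P$ for all small $\delta>0$.
\end{itemize}

\begin{lem}\label{lem:type}
Let $P$ be alcoved and let $\tau=(\pi,\varepsilon)$ have rank $m$.
\begin{enumerate}
\item[(a)] A point $y\in P$ of type $\pi$ lies in $P^\tau$ if and only if every follower with sign $-$ is low at $y$ and every follower with sign $+$ is high at $y$.
\item[(b)] The projection of $P^\tau$ to $\R^m$ is alcoved. A point of $P^\tau$ has type $\pi$ if and only if its leader coordinates, including $y_0$, are distinct modulo $1$. The projections of these points form a set of measure $\vol_\tau(P)$, and this measure is positive if the set is nonempty.
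\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $i$ be a follower. If some $z\in P$ agrees with $y$ before $i$ and has $\varepsilon_iz_i>\varepsilon_iy_i$, then $y$ is discarded at or before step $i$ in the construction of $P^\tau$.

Conversely, suppose that $y$ is discarded at step $i$. Take $z\in P^\tau$ and set $v_j=(z-y)_j-(z-y)_{\rho(j)}$. Then $v_j=0$ for $j<i$, and $\varepsilon_iv_i>0$. By $(*)$ we have $y+\delta v\in P$ for some $\delta>0$, so the stated condition fails at $i$.

(b) The face $P^\tau$ is the intersection of $P$ with equations $y_i-y_{\rho(i)}=\gamma_i$. The constants $\gamma_i$ are integers, since $P^\tau$ contains a vertex of $P$. This gives the first two assertions. The points of $\R^m$ with two coordinates congruent modulo $1$, counting $y_0$, form a null set that contains the boundary of every alcoved polytope. This gives the last assertion.
\end{proof}

We first compare $E_S$ and $\Phi_S$ on the following products of simplices.

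\begin{defi}\label{def:cactus}
A \emph{cycle} is a sequence $p<i_1<\dots<i_r$ in $V$ with $r\ge1$. Its \emph{base} is $p$, and its \emph{arcs} are $p\to i_1\to\dots\to i_r$ together with the \emph{closing arc} $i_r\to p$. A \emph{cactus} is a family of cycles such that each $i\in[d]$ is a non-base vertex of exactly one of them. A \emph{cactus polytope} is a nonempty set defined by one inequality $y_j-y_i\ge\gamma_{ij}$, with $\gamma_{ij}\in\Z$, for each arc $i\to j$ of a cactus.
\end{defi}

The non-closing arcs form a tree rooted at $0$. After an integer translation, the inequalities of each cycle therefore take the form
\begin{equation}\label{eq:cycle}
y_p\le y_{i_1}\le\dots\le y_{i_r}\le y_p+c,\qquad c\in\Z_{\ge0}.
\end{equation}
In particular, cactus polytopes are bounded and alcoved.

\begin{teo}\label{thm:cactus}
For every cactus polytope $C$ and every $S\subseteq[d]$, we have $E_S(C,t)=\Phi_S(C,t)$.
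\end{teo}

\begin{proof}
Both sides are invariant under integer translations, so we assume the form \eqref{eq:cycle}. For $i\in[d]$, consider the cycle in which $i$ is a non-base vertex. Let $p(i)$ be its base, $c(i)$ its constant, and $i'$ the predecessor of $i$ in it. Given the coordinates before $i$ of a point of $C$, the possible values of $y_i$ form the interval
\begin{equation}\label{eq:range}
[\,y_{i'},\ y_{p(i)}+c(i)\,],
\end{equation}
since any value in it can be completed by setting $y_j=y_{j'}$ for $j>i$. Thus $i$ is low exactly when $y_i=y_{i'}$, and
\begin{equation}\label{eq:product}
E_S(C,t)=\prod_{\text{cycles}}\binom{ct+\nu}{\nu},
\end{equation}
where $\nu$ is the number of non-base vertices of the cycle that lie outside $S$.

We now construct a measure and compute its total mass in two ways. Each $i\in V$ receives a state $(y_i,u_i)\in\R\times[0,1]$, starting from $(y_0,u_0)=(0,1)$. If $i\in S$, the state of $i$ is that of $i'$, with mass $1$. If $i\notin S$, then given the earlier states, the state of $i$ is distributed according to the finite measure
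\begin{equation}\label{eq:kernel}
t\,\lambda_i+u_{i'}\,\delta_{(y_{i'},\,u_{i'})}+(1-u_{p(i)})\,\delta_{(y_{p(i)}+c(i),\,u_{p(i)})}.
\end{equation}
Here $\lambda_i$ is Lebesgue measure on the product of \eqref{eq:range} with $[0,1]$, and the other two terms are point masses. Let $M$ be the total mass of the resulting iterated integral.

\emph{First computation.} Expand $M$ by choosing one term of \eqref{eq:kernel} for each $i\notin S$. Record the three choices by the letters $\omega_i=0,-,+$, respectively, and put $\omega_i=-$ for $i\in S$. The word $\omega$ determines a signed partition $\tau(\omega)$, as follows. An index with letter $0$ starts a new block. An index $i$ with letter $-$ or $+$ receives that sign and joins the block of $i'$ or of $p(i)$, respectively.

In the term of $\omega$ we have $u_i=u_{\rho(i)}$ and $y_i-y_{\rho(i)}\in\Z$ for all $i$, and the integration variables are the states of the nonzero leaders. Since $u_0=1$, integration over the $u$-variables gives $w_S(\tau(\omega))$ if $\tau(\omega)$ is $S$-admissible, and $0$ otherwise. The $y$-variables parametrize the points of $C$ at which the indices with letter $-$ are low and those with letter $+$ are high. Such a point has the type prescribed by $\tau(\omega)$ whenever its leader coordinates are distinct modulo $1$. By Lemma \ref{lem:type}, integration over the $y$-variables therefore gives $t^{m(\tau(\omega))}\vol_{\tau(\omega)}(C)$.

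Every $S$-admissible $\tau=(\pi,\varepsilon)$ with $\vol_\tau(C)>0$ occurs in this way, from exactly one word. Indeed, let $\omega$ record its leaders and signs. By Lemma \ref{lem:type}, the face $C^\tau$ has a point of type $\pi$, and this is one of the points parametrized in the term of $\omega$. Its leader coordinates are distinct modulo $1$, so $\tau=\tau(\omega)$. Hence $M=\Phi_S(C,t)$.

\emph{Second computation.} Choose a cycle whose base $p$ is as large as possible. No measure attached to another cycle depends on the states of its non-base vertices. By Tonelli's theorem we may integrate over these states first. Put $v=u_p$. The vertices in $S$ only copy a state, so we may skip them. Let $G_\nu(h,u)$ be the mass of $\nu$ successive steps \eqref{eq:kernel} along the cycle, starting from the state $(y_p+c-h,u)$. Then $G_0=1$ and
\[
G_{\nu+1}(h,u)=t\int_0^h\!\!\int_0^1G_\nu(\bar h,\bar u)\,d\bar u\,d\bar h+u\,G_\nu(h,u)+(1-v)\,G_\nu(0,v).
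\]
We claim that $\sum_\nu G_\nu(h,u)z^\nu$ is the formal power series
\[
G(h,u)=\frac{1-vz}{1-uz}\,(1-z)^{-th-1}.
\]
Using $z\int_0^1(1-\bar uz)^{-1}d\bar u=-\log(1-z)$, we find
\begin{align*}
zt\int_0^h\!\!\int_0^1G(\bar h,\bar u)\,d\bar u\,d\bar h&=\frac{1-vz}{1-z}\left((1-z)^{-th}-1\right),\\
1+z(1-v)\,G(0,v)&=\frac{1-vz}{1-z}.
\end{align*}
The two right sides add up to $(1-uz)G(h,u)$. So the coefficients of $G$ satisfy the recurrence, which proves the claim.

The cycle starts from the state of $p$, for which $(h,u)=(c,v)$. Since $G(c,v)=(1-z)^{-ct-1}$, the cycle contributes $\binom{ct+\nu}{\nu}$, \emph{whatever the state of $p$ is}. We remove the cycle and repeat. This shows that $M$ equals the product \eqref{eq:product}.
\end{proof}

\section{Ehrhart polynomials of polypositroids}\label{sec:formula}

We write $\one_P$ for the indicator function of a set $P$. Both sides of Theorem \ref{thm:cactus} respect linear relations among such functions.

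\begin{lem}\label{lem:val}
Let $P_1,\dots,P_N\subset\R^d$ be nonempty polytopes with $\sum_r\alpha_r\one_{P_r}=0$. Then
\[
\sum_r\alpha_rE_S(P_r,t)=0\qquad\text{and}\qquad\sum_r\alpha_r\Phi_S(P_r,t)=0.
\]
\end{lem}

\begin{proof}
For a convex set $X$, let $\chi_X(P)$ be $1$ if $P$ meets $X$ and $0$ otherwise. We first show that $\sum_r\alpha_r\chi_X(P_r)=0$. Replace $X$ by the convex hull of one point from each nonempty $P_r\cap X$. Multiply the given relation by $\one_X$ and apply the Euler characteristic, the linear functional that takes the value $1$ on the indicator function of every nonempty polytope \cite[Section I.7]{Bar}. The assertion follows.

Now let $K\subset\R^d\setminus\{0\}$ be closed under addition and under multiplication by positive scalars. Put $P^K=\{y\in P:P\cap(y+K)=\emptyset\}$. Both $K$ and $K\cup\{0\}$ are convex, and
\[
\one_{P^K}(y)=\chi_{y+(K\cup\{0\})}(P)-\chi_{y+K}(P).
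\]
Hence $\sum_r\alpha_r\one_{P_r^K}=0$.

Let $K$ consist of the nonzero vectors whose first nonzero coordinate is negative and has its index in $S$. Then $P^K=P_S$, and summing over $t^{-1}\Z^d$ gives the first identity.

Next let $K$ consist of the vectors $v$ for which the sequence $\varepsilon_i(v_i-v_{\rho(i)})$, indexed by the followers of $\tau$, has a nonzero term and the first such term is positive. Then $P^K=P^\tau$. The faces $P_r^\tau$ lie in finitely many translates of the subspace $\{v:v_i=v_{\rho(i)}\text{ for all }i\}$. Integrating over these translates gives $\sum_r\alpha_r\vol_\tau(P_r)=0$, and the second identity follows.
\end{proof}

From now on $n=d+1\ge2$. We identify a polytope in a hyperplane $x([n])=k$ of $\R^n$ with its image in $\R^d$ under the partial sum map
\[
y_i=x_1+\dots+x_i\qquad(1\le i\le d).
\]
For $k\in\Z$ this preserves the number of lattice points in every dilate. For distinct $i,j\in V$, let $(i,j]$ be the cyclic interval $\{i+1,\dots,j\}$, read modulo $n$. Then $y_j-y_i$ equals $x((i,j])$ if $i<j$, and $x((i,j])-k$ if $i>j$. So polypositroids are alcoved.

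Place the elements of $V$ in order on a circle. Two chords \emph{cross} if their four endpoints are distinct and alternate. Call an array $D$ \emph{Monge} if
\begin{equation}\label{eq:monge}
D_{ij}+D_{pq}\ge D_{iq}+D_{pj}\qquad\text{whenever }\{i,j\}\text{ and }\{p,q\}\text{ cross},
\end{equation}
and \emph{strictly Monge} if all these inequalities are strict. We will use the positive array
\[
g_{ij}=|i-j|\,(n-|i-j|).
\]
If the four endpoints divide the circle into arcs of lengths $\ell_1,\ell_2,\ell_3,\ell_4$, then for $D=g$ the left side of \eqref{eq:monge} exceeds the right side by $2\ell_1\ell_3$ or $2\ell_2\ell_4$. In particular, the excess is at least $2$.

The next lemma is essentially contained in \cite{LP2}. We include its short proof.

\begin{lem}\label{lem:monge}
\leavevmode
\begin{enumerate}
\item[(a)] If $P$ is a polypositroid, then $D^P_{ij}=\max_{y\in P}(y_j-y_i)$ is an integral Monge array, and $P=\A(D^P)$.
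\item[(b)] If $D$ is strictly Monge, then no two inequalities of $\A(D)$ with crossing chords are tight at the same point of $\A(D)$. If moreover $D$ is integral and $\A(D)\ne\emptyset$, then $\A(D)$ is a polypositroid, for any choice of $k\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only \eqref{eq:monge} needs proof. After exchanging the two chords if necessary, the cyclic order of the endpoints is $i,p,j,q$. The intervals $(i,j]$ and $(p,q]$ then have union $(i,q]$ and intersection $(p,j]$. Let $f$ be the submodular function of $P$, and fix $x\in P$ with partial sums $y$. For all distinct $a,b\in V$,
\[
D^P_{ab}-(y_b-y_a)=f((a,b])-x((a,b]).
\]
So \eqref{eq:monge} follows from the submodularity of $A\mapsto f(A)-x(A)$.

(b) If the inequalities for $(i,j)$ and $(p,q)$ are tight at $y$ and their chords cross, then
\[
D_{ij}+D_{pq}=(y_q-y_i)+(y_j-y_p)\le D_{iq}+D_{pj},
\]
a contradiction. Now consider the graph on $V$ formed by the inequalities that are tight along an edge of $\A(D)$. It has two components, and the edge is parallel to the indicator vector of the component avoiding $0$. Since no two chords of the graph cross, that component is an interval $\{i,\dots,j-1\}$. In the coordinates $x$, the edge is parallel to $\e_i-\e_j$.
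\end{proof}

\begin{prop}\label{prop:span}
The indicator function of a polypositroid is an integer linear combination of indicator functions of cactus polytopes.
\end{prop}

\begin{proof}
Let $P=\A(D)$ with $D=D^P$.

\emph{Step 1: removing crossings.} The Brianchon--Gram identity \cite{BR} states that the indicator function of a polytope equals $\sum_F(-1)^{\dim F}\one_{T_F}$. Here $F$ runs over the nonempty faces, and $T_F$ is defined by those defining inequalities that are tight on $F$. Apply it to $\A(D+\delta g)$ with $\delta>0$. By Lemma \ref{lem:monge}(b), we obtain
\[
\one_{\A(D+\delta g)}=\sum_{\mathcal F}\alpha_{\mathcal F}\,\one_{\{y\,:\,y_j-y_i\le D_{ij}+\delta g_{ij}\text{ for all }(i,j)\in\mathcal F\}},
\]
where $\mathcal F$ runs over the sets of ordered pairs with no two crossing chords, and $\alpha_{\mathcal F}\in\{0,1,-1\}$. Choose a sequence $\delta\to0$ along which the coefficients $\alpha_{\mathcal F}$ are constant. Since $g$ is positive, each indicator function converges pointwise to its value at $\delta=0$. So the identity holds for $\delta=0$ with these coefficients.

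The inequalities of $P$ include a lower bound on $y_j-y_i$ for every arc $i\to j$ of the cycle $0<1<\dots<d$. Multiply the identity by the indicator function of the simplex that these bounds define. The left side remains $\one_P$.

\emph{Step 2: removing chords.} By a \emph{ray} we mean a set $[\gamma,\infty)$ or $(\gamma,\infty)$ with $\gamma\in\Z$. Consider systems made up of
\begin{itemize}
\item a cactus with one distinguished cycle, and for each arc $i\to j$ of the cactus a condition that $y_j-y_i$ lie in a given ray;
\item finitely many extra conditions, each requiring some $y_j-y_i$ to lie in a given ray, whose chords do not cross and have all their endpoints on the distinguished cycle.
\end{itemize}
Each term from Step 1 is the solution set of such a system. We show that if there is an extra condition, then the indicator function of the solution set is an integer combination of those of systems with one extra condition fewer.

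Choose an extra condition whose chord $\{p,q\}$, with $p<q$, has $q-p$ as small as possible. No extra chord has an endpoint strictly between $p$ and $q$, since it would be shorter than $\{p,q\}$ or cross it. Let $p=i_0<i_1<\dots<i_r=q$ be the vertices of the distinguished cycle from $p$ to $q$. After an integer translation, the arcs between them say
\[
y_{i_0}\le y_{i_1}\le\dots\le y_{i_r},
\]
with some of the inequalities possibly strict. The chosen condition has the form $y_q-y_p\in H$ or $y_q-y_p\notin H$ for a ray $H$. The indicator function of the second form is $1$ minus that of the first, so it suffices to treat the first.

If $0\in H$, the condition is redundant. Otherwise, partition the solution set according to the least $s\in[r]$ with $y_{i_s}-y_p\in H$. The part indexed by $s$ is cut out by
\[
y_{i_{s-1}}-y_p\notin H\qquad\text{and}\qquad y_{i_s}-y_p\in H.
\]
These two conditions imply $y_{i_{s-1}}<y_{i_s}$, so the old condition on the arc $i_{s-1}\to i_s$ may be dropped. Together with the later arcs they imply the chosen extra condition, which may be dropped too. The first new condition is vacuous if $s=1$. For $s>1$ it serves as the closing arc of a new cycle $p<i_1<\dots<i_{s-1}$. The second serves as an arc $p\to i_s$ of the distinguished cycle, from which $i_1,\dots,i_{s-1}$ are removed. The remaining extra chords still have their endpoints on the distinguished cycle, so we have a system of the required kind.

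\emph{Step 3: removing strict inequalities.} By induction we reach systems with no extra conditions. Write each strict inequality as the weak inequality minus the equation. The nonempty terms that result are faces of cactus polytopes. It remains to see that a facet, and hence any nonempty face, of a cactus polytope is a cactus polytope.

In the form \eqref{eq:cycle}, a facet is given by $y_i=y_{i'}$ for a non-base vertex $i$ with predecessor $i'$, or by $y_i=y_p+c$ for the last vertex $i$ of a cycle. Remove $i$ from that cycle, and discard the cycle if only its base is left. Then express the equation by the two arcs of a new cycle $i'<i$ or $p<i$, respectively.
\end{proof}

Lemma \ref{lem:val} and Proposition \ref{prop:span} now carry Theorem \ref{thm:cactus} over to all polypositroids.

\begin{teo}\label{thm:formula}
For every polypositroid $P\subset\R^n$ and every $S\subseteq[n-1]$,
\[
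E_S(P,t)=\sum_{\tau\ S\text{-admissible}}w_S(\tau)\vol_\tau(P)\,t^{m(\tau)}.
\]
For $S=\emptyset$, the left side is $\ehr(P,t)$. \qed
\end{teo}

\section{Counting and comparing the Ehrhart coefficients}\label{sec:main}

We begin by turning Theorem \ref{thm:formula} into an enumeration.

\begin{defi}\label{def:pair}
Let $P\subset\R^n$ be a polypositroid and let $m\ge0$. Let $y$ be a lattice point of $(m+1)P$, written in partial sums $y_0=0,y_1,\dots,y_{n-1}$. Let $\rho(i)$ be the least $j$ with $y_j\equiv y_i\pmod{m+1}$. Let $\sigma$ be a permutation of $[n-1]$, and put $\sigma(0)=n$. The pair $(y,\sigma)$ is \emph{$(P,m)$-compatible} if
\begin{itemize}
\item the numbers $y_0,\dots,y_{n-1}$ meet every residue class modulo $m+1$,
\item every $i$ with $\sigma(i)<\sigma(\rho(i))$ is low at $y$ in $(m+1)P$,
\item every $i$ with $\sigma(i)>\sigma(\rho(i))$ is high at $y$ in $(m+1)P$.
\end{itemize}
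\end{defi}

\begin{teo}\label{thm:comb}
For every polypositroid $P\subset\R^n$, the number of $(P,m)$-compatible pairs is
\[
m!\,(n-1)!\,[t^m]\ehr(P,t).
\]
\end{teo}

\begin{proof}
The points of $\R^m$ whose coordinates, together with $0$, are distinct modulo $1$ form a disjoint union of open simplices of volume $1/m!$. Each simplex is specified by the integer parts of the coordinates and the order of their fractional parts. It contains exactly one point of $\frac1{m+1}\Z^m$, and it lies either inside or outside any given alcoved polytope.

Let $\tau=(\pi,\varepsilon)$ have rank $m$. By the above and Lemma \ref{lem:type}, the number $m!\vol_\tau(P)$ counts the lattice points $y$ of $(m+1)P$ such that congruence modulo $m+1$ induces the partition $\pi$, the followers with sign $-$ are low, and the followers with sign $+$ are high.

Given $\pi$ and a permutation $\sigma$, assign to a follower $i$ the sign of $\sigma(i)-\sigma(\rho(i))$. The result is $\emptyset$-admissible, because $\sigma(0)=n$. In a block $B$ avoiding $0$, exactly $a_B!\,b_B!$ of the $(a_B+b_B+1)!$ relative orders produce prescribed signs. So each $\emptyset$-admissible $\tau$ with partition $\pi$ arises from $(n-1)!\,w_\emptyset(\tau)$ permutations. Summing over $\tau$ and applying Theorem \ref{thm:formula} gives the result.
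\end{proof}

For $P=\Delta_{k,\mathbf a,\mathbf c}$ the conditions are explicit. Let $i\in J_s$ with $i<n$, and put $R=(m+1)k-y_{i-1}$. Then $i$ is high when
\[
x_i=\min\{R,\ (m+1)c_s-x(J_s\cap[i-1])\}.
\]
If $i$ is the last element of $J_s$, it is low when $x_i=\max\{0,\,R-(m+1)(c_{s+1}+\dots+c_r)\}$. Otherwise it is low when $x_i=0$.

For example, take $\mathrm{Pan}_{2,2,4}$, whose polytope $\Delta_{2,(1,1,2),(1,1,1)}$ is a square pyramid, and take $m=1$. The points $(y_1,y_2,y_3)$ that occur in compatible pairs are $(0,2,3)$, $(1,2,2)$ and $(1,3,3)$. They occur with $6$, $6$ and $1$ permutations, so the linear coefficient is $13/6$.

To treat independence polytopes, we double every coordinate. For a polypositroid $P\subset\R^n_{\ge0}$, put
\[
\widetilde P=\{(x_1,\bar x_1,\dots,x_n,\bar x_n)\in\R^{2n}_{\ge0}: x+\bar x\in P\}.
\]

\begin{lem}\label{lem:double}
The polytope $\widetilde P$ is a polypositroid, and $\ehr(\I(P),t)=E_S(\widetilde P,t)$ for $S=\{2,4,\dots,2n-2\}$.
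\end{lem}

\begin{proof}
The submodular function $f$ of $P$ is nondecreasing, since $P\subset\R^n_{\ge0}$. Hence
\[
\tilde f(A)=f(\{i:A\cap\{2i-1,2i\}\ne\emptyset\})
\]
is an integer-valued submodular function on $[2n]$. Its base polytope is $\widetilde P$. Indeed, the complements of singletons give nonnegativity, the unions of pairs $\{2i-1,2i\}$ give $x+\bar x\in P$, and these conditions imply the other inequalities. Since $P$ is defined by cyclic intervals, so is $\widetilde P$.

For the second assertion we may replace $P$ by $tP$ and assume $t=1$. Fix a lattice point $x\in\I(P)$. It suffices to show that exactly one point of $\widetilde P_S$ lies over $x$, and that this point is integral. The index $2i$ is low when $\bar x_i$ is as small as possible given $x_1,\bar x_1,\dots,x_i$. So the only candidate is $\bar x=b-x$, where $b$ is the lexicographically least point of $\{b\in P:b\ge x\}$. This polytope is alcoved and $b$ is one of its vertices, so $b$ is integral.

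We check that the candidate lies in $\widetilde P_S$. Let $i<n$. If $\bar x_i=0$, then $2i$ is low. Otherwise, the choice of $b$ shows that $b+\delta(\e_j-\e_i)\notin P$ for all $j>i$ and all small $\delta>0$. So each $j>i$ belongs to a set $A_j$ with $i\notin A_j$ and $b(A_j)=f(A_j)$. By submodularity, the union $A$ of these sets also satisfies $b(A)=f(A)$. It contains every $j>i$ and does not contain $i$. If $b^*\in P$ agrees with $b$ before $i$, then $b^*(A)\le b(A)$ gives $\sum_{j>i}b^*_j\le\sum_{j>i}b_j$. Hence $b^*_i\ge b_i$, and again $2i$ is low.
\end{proof}

\begin{teo}\label{thm:pos}
For every polypositroid $P\subset\R^n$ and every $S\subseteq[n-1]$, all coefficients of $E_S(P,t)$ up to its degree are positive. In particular, $P$ is Ehrhart positive, and if $P\subset\R^n_{\ge0}$, then its independence polytope $\I(P)$ is Ehrhart positive.
\end{teo}

\begin{proof}
The coefficients are nonnegative by Theorem \ref{thm:formula}. Suppose that the coefficient of $t^m$ is positive and $m\ge1$. We show that the coefficient of $t^{m-1}$ is positive too.

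By Lemma \ref{lem:type}, there are an $S$-admissible $\tau=(\pi,\varepsilon)$ of rank $m$ and a point $y\in P^\tau$ of type $\pi$. Let $\ell$ be the largest leader. Let $y^*$ be the lexicographically least point of $P$ that agrees with $y$ before $\ell$, and let $\pi^*$ be its type. Every $i\ge\ell$ is low at $y^*$. On the other hand, a nonzero leader of $\pi^*$ is never low at $y^*$, because by $(*)$ its whole block can be lowered. So the leaders of $\pi^*$ are those of $\pi$ other than $\ell$.

Keep the signs of the followers before $\ell$, and give every $i\ge\ell$ the sign $-$. This defines an $S$-admissible $\tau^*$ of rank $m-1$ with partition $\pi^*$. By Lemma \ref{lem:type}, we have $y^*\in P^{\tau^*}$ and $\vol_{\tau^*}(P)>0$, as required. The last sentence of the theorem follows by taking $S=\emptyset$ and by Lemma \ref{lem:double}.
\end{proof}

We now come to monotonicity. In an admissible signed partition, the block of $0$ has no sign $+$. This lets us compare two polytopes term by term when they differ in an upper bound on one coordinate $y_j$.

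\begin{lem}\label{lem:cut}
Let $Q\subset\R^d$ be alcoved, let $j\in[d]$ and $c\in\Z$, and suppose that $P=Q\cap\{y_j\le c\}$ is nonempty. Then $\vol_\tau(P)\le\vol_\tau(Q)$ for every $S$-admissible $\tau$.
\end{lem}

\begin{proof}
Write $\tau=(\pi,\varepsilon)$. By Lemma \ref{lem:type}(b), it suffices to show that every $y\in P^\tau$ of type $\pi$ lies in $Q^\tau$. Suppose that some such $y$ does not. By Lemma \ref{lem:type}(a), there are a follower $i$ and a point $z\in Q$ that agrees with $y$ before $i$ and has $\varepsilon_iz_i>\varepsilon_iy_i$.

If $\varepsilon_i=-$, the coordinatewise minimum of $y$ and $z$ lies in $P$. So $i$ is not low at $y$ in $P$, a contradiction.

If $\varepsilon_i=+$, the block $B$ of $i$ does not contain $0$. Let $v$ equal $z-y$ on $B$ and $0$ elsewhere. By $(*)$, we have $y+\delta v\in Q$ for small $\delta>0$. If $j\notin B$, then $v_j=0$. If $j\in B$, then $y_j\notin\Z$, and so $y_j<c$. In both cases $y+\delta v\in P$ for small $\delta>0$. So $i$ is not high at $y$ in $P$, again a contradiction.
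\end{proof}

\begin{teo}\label{thm:mono}
Let $P\subseteq Q$ be polypositroids in $\R^n$. Then
\[
\ehr(P,t)\preceq\ehr(Q,t).
\]
If $Q\subset\R^n_{\ge0}$, then also $\ehr(\I(P),t)\preceq\ehr(\I(Q),t)$.
\end{teo}

\begin{proof}
\emph{Step 1: a single cut.} Suppose that $P=Q\cap\{x(J)\le c\}$ for a proper cyclic interval $J$ and an integer $c$. A cyclic shift of the coordinates $x$ preserves the class of polypositroids and all the Ehrhart polynomials in question. So we may assume that $J=\{1,\dots,j\}$. Then $P=Q\cap\{y_j\le c\}$, and in the nonnegative case $\widetilde P=\widetilde Q\cap\{y_{2j}\le c\}$. Both inequalities follow from Theorem \ref{thm:formula} and Lemmas \ref{lem:double} and \ref{lem:cut}.

\emph{Step 2: a chain of cuts.} Now let $P\subseteq Q$ be arbitrary polypositroids in the hyperplane $x([n])=k$. Then $D^P\le D^Q$ entrywise. Changing these arrays one entry at a time could take us outside the class of polypositroids, so we perturb them first. For a positive integer $N$, consider the integral arrays
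\[
D(s)=\left\lfloor N\big((1-s)D^P+sD^Q\big)\right\rfloor+2g,\qquad 0\le s\le1,
\]
where the floor is taken entrywise. As $s$ grows, the entries increase by unit jumps. When several entries jump at the same $s$, perform these jumps one at a time. This gives a finite sequence of arrays from $ND^P+2g$ to $ND^Q+2g$, in which each step increases a single entry.

Every array in the sequence has the form
\[
N\big((1-s)D^P+sD^Q\big)+2g-\eta,
\]
with all entries of $\eta$ in $[0,1]$. The first summand is Monge, the array $2g$ has excess at least $4$ in \eqref{eq:monge}, and $\eta$ changes the excess by at most $2$. So all these arrays are strictly Monge. In the hyperplane $x([n])=Nk$ they define polytopes containing $NP$, and these are polypositroids by Lemma \ref{lem:monge}(b).

If $Q\subset\R^n_{\ge0}$, all these polytopes satisfy $x_i\ge-2(n-1)$ for every $i$. Translate all of them by $(2n,\dots,2n)$, so that in this case they lie in $\R^n_{\ge0}$. Call the first and last translates $P_N$ and $Q_N$. Applying Step 1 along the sequence gives
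\begin{equation}\label{eq:N}
\ehr(P_N,t)\preceq\ehr(Q_N,t),
\end{equation}
and in the nonnegative case also $\ehr(\I(P_N),t)\preceq\ehr(\I(Q_N),t)$.

\emph{Step 3: the limit.} By Hoffman's theorem \cite{Hof}, for a fixed matrix $M$ the set $\{y:My\le b\}$ depends continuously on $b$ in the Hausdorff metric, as long as it is nonempty. When this set is a polytope, the maximum of a fixed linear form on it is therefore continuous in $b$. The maximizing face is again the solution set of a system with a fixed matrix and a right side continuous in $b$. By induction, the face selected by $\tau$ is continuous in $b$. Since volume is continuous on compact convex sets, so is $\vol_\tau$.

The polytopes $\frac1NP_N$ are defined by a fixed matrix, with right sides converging to a right side that defines $P$. Hence
\[
N^{-m(\tau)}\vol_\tau(P_N)=\vol_\tau(\tfrac1NP_N)\longrightarrow\vol_\tau(P)\qquad(N\to\infty).
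\]
By Theorem \ref{thm:formula}, it follows that $N^{-m}[t^m]\ehr(P_N,t)\to[t^m]\ehr(P,t)$. The same holds for $Q$, so \eqref{eq:N} gives the first inequality. In the nonnegative case, the same argument applies to $\frac1N\widetilde{P_N}$ and $\frac1N\widetilde{Q_N}$, whose right sides converge to those of $\widetilde P$ and $\widetilde Q$. With Lemma \ref{lem:double}, this gives the second inequality.
\end{proof}

The base polytope of a matroid of rank $k$ on $[n]$ is contained in the polypositroid $\Delta_{k,n}$, so we obtain the following.

\begin{cor}
Conjecture \ref{conj:upper} holds for all positroids, connected or not. Among positroids of rank $k$ on $[n]$, the uniform matroid also maximizes every Ehrhart coefficient of the independence polytope. \qed
\end{cor}

Since the weights in Theorem \ref{thm:formula} do not depend on the polytope, positivity also holds in several variables.

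\begin{cor}
Let $P_1,\dots,P_r$ be polytopes with integer vertices whose Minkowski sum is a polypositroid. For positive integers $t_1,\dots,t_r$, the number of lattice points of $t_1P_1+\dots+t_rP_r$ is a polynomial in $t_1,\dots,t_r$ with nonnegative coefficients.
\end{cor}

\begin{proof}
The polytope $R=\sum_it_iP_i$ has the same normal fan as $\sum_iP_i$. It therefore has the same edge directions and can be defined by the same linear forms, so it is a polypositroid. We have $R^\tau=\sum_it_iP_i^\tau$. Hence $\vol_\tau(R)$ is a polynomial in the $t_i$ whose coefficients are positive multiples of mixed volumes, and mixed volumes are nonnegative. Now apply Theorem \ref{thm:formula} to $R$ with $S=\emptyset$ and $t=1$.
\end{proof}

\begin{rem}\label{rem:whirl}
The independence polytopes in Theorem \ref{thm:pos} are not all polypositroids in other coordinates. Let $P$ be the base polytope of the rank-three whirl, the positroid on $[6]$ whose three-point lines are $\{1,2,3\}$, $\{3,4,5\}$ and $\{5,6,1\}$. The lines $L$ are connected flats, so the inequalities $x(L)\le2$ define facets of $\I(P)$ \cite{Edm}. So do $x_2\ge0$, $x_4\ge0$ and $x_6\ge0$. The six primitive normal vectors have determinant $\pm2$. For an alcoved polytope, taken in its own affine lattice, every such determinant is $0$ or $\pm1$. Hence $\I(P)$ is not lattice equivalent to any alcoved polytope.
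\end{rem}

\begin{rem}
Conjecture 1.5 of \cite{FerMin} also proposes a lower bound, attained by the minimal matroids. That bound fails for general matroids \cite{FerNot}, and we do not decide it for positroids. Theorem \ref{thm:mono} reduces it to those connected positroids whose base polytopes are minimal under inclusion.
\end{rem}

\end{document}
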